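\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Necks and Arteries of Generic Axis Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The axis bundle of a nongeometric fully irreducible outer automorphism of a free group contains a canonical finite set of periodic fold lines, called arteries. We prove the conjecture of Pfaff and Tsang that a random automorphism has exactly one artery. The same holds for almost every element of a large ball in any Cayley graph. We also show that the number of nodes in one period of an axis bundle can be exponential in the word length, which answers part of a question of theirs.
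\end{abstract}

\maketitle

\section{Introduction}

Fully irreducible elements play the role in $\Out(F_r)$ that pseudo-Anosov elements play in a mapping class group, with outer space $CV_r$ \cite{CV86} standing in for Teichm\"uller space. One place where the comparison fails is the uniqueness of axes. A nongeometric fully irreducible $\varphi$ can have uncountably many fold lines running from its repelling tree to its attracting tree. Their union is the \emph{axis bundle} $\A_\varphi$ of Handel and Mosher \cite{HM11}, who proved that it is proper homotopy equivalent to a line. Bridson and Vogtmann \cite[Question 3]{BV06} asked for a description of its geometry, and Mosher and Pfaff \cite{MP16} determined when it is a single line, a \emph{lone axis}.

Pfaff and Tsang \cite{PT25} decomposed every axis bundle into branched cubes. From this structure they extracted a canonical finite set of periodic fold lines, the \emph{arteries}, whose folding sequences form a complete conjugacy invariant. There can be several arteries, but they conjectured that for a reasonable random walk on $\Out(F_r)$ there is generically only one \cite[Conjecture 1.2]{PT25}. We prove this with an exponential rate and with no moment assumption. Throughout, $r\geq 3$.

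\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\Out(F_r)$ whose support generates, as a semigroup, a subgroup of finite index or an infinite normal subgroup. Let $w_n$ be the position of the $\mu$-random walk at time $n$. There is $C>0$ such that, with probability at least $1-Ce^{-n/C}$, the element $w_n$ is nongeometric and fully irreducible and $\A_{w_n}$ has a unique artery.
\end{theorem}

The proof gives a description of the whole bundle. A generic axis bundle has \emph{necks}: open subsets that are arcs, and through which every fold line must pass. The number of necks in one period of $\A_{w_n}$ is at least linear in $n$. We deduce this from a deterministic statement, Theorem~\ref{thm:action}, which bounds the number of necks below by the translation length on a certain hyperbolic graph. That statement also yields genericity for the uniform measure on balls in any Cayley graph, see Corollary~\ref{cor:generic}.

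Pfaff and Tsang further asked whether their complex can be computed in time polynomial in the word length and/or the stretch factor of $\varphi$ \cite[Question 1.4]{PT25}. In Theorem~\ref{thm:example} we use necks to construct elements of word length $O(j)$ whose complexes have at least $2^j$ orbits of vertices. So for word length the answer is no, for any algorithm that lists the cells. We do not address the stretch factor version.

The closest earlier work is that of Kapovich--Maher--Pfaff--Taylor \cite{KMPT22}, who showed that the ideal Whitehead graph of a random automorphism is a union of triangles. Choi \cite{Cho25} proved the counting version. They argue that a random axis fellow travels the axis of a \emph{principal} automorphism, and then apply a stability theorem of Algom-Kfir--Kapovich--Pfaff \cite{AKP19} for periodic fold lines near such an axis. We borrow this use of principal automorphisms, but we need to control all fold lines of the random element at once. A lone axis would do so, but lone axes are not expected to be generic \cite{KMPT22}.

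Our local argument rests on the relation between illegal turns and the dimension of $\A_\varphi$. Two illegal turns rule out a lone axis \cite{MP16}, and folding many of them independently produces cells of high dimension \cite{PT25,Plu25}. We use the converse: if the attracting lamination leaves room for only one illegal turn, then the bundle is locally an arc.

Section~\ref{sec:background} collects the results we use. In Section~\ref{sec:generic} we study necks and prove Theorem~\ref{thm:main}. Section~\ref{sec:example} contains the exponential example.

\section{Background}\label{sec:background}

\subsection{Trees and Laminations}
We refer to \cite{BH92,BFH97} for train track maps and laminations. A marked graph $\Gamma$ determines an open simplex $\Delta(\Gamma)\subset CV_r$, which is an open subset of $CV_r$ when $\Gamma$ is trivalent. The compactification $\overline{CV}_r$ consists of projective classes of very small $F_r$-trees. Its topology can be described by the translation length functions $\|\cdot\|_T$ or, equivalently, by equivariant Gromov convergence \cite{Pau89}. We let $\Out(F_r)$ act on the left, so that $\|g(w)\|_{gT}=\|w\|_T$.

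A fully irreducible $\varphi$ acts on $\overline{CV}_r$ with north-south dynamics \cite{LL03}. Its two fixed points have dense orbits. They are the \emph{attracting tree} $T_+(\varphi)$, which is the limit of the rescaled length functions $w\mapsto\|\varphi^n(w)\|_\Gamma$, and the \emph{repelling tree} $T_-(\varphi)=T_+(\varphi\inv)$. If $\varphi$ is nongeometric, then $F_r$ acts freely on both \cite{HM11}. If $\varphi$ is geometric, the boundary curve of the surface is elliptic in both.

The \emph{attracting lamination} $\Lambda_\varphi$ consists of the lines that are limits of iterated edges of a train track representative. It is minimal: in any marked graph, every leaf segment occurs in each half of every leaf \cite{BFH97}. A turn is \emph{taken} by $\Lambda_\varphi$ if some leaf crosses it.

The \emph{dual lamination} $L(T)$ of a tree $T$ consists of the lines that, for every $\eps>0$, are limits of axes of elements $w$ with $\|w\|_T\leq\eps$ \cite{CHL08}. It follows from the definitions that $\Lambda_\varphi\subseteq L(T_-(\varphi))$.

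\subsection{Axis Bundles and Arteries}
Let $\varphi$ be nongeometric and fully irreducible. A \emph{$\Lambda$-isometry} on a marked metric graph $\Gamma$ is an equivariant map $\tilde\Gamma\to T_+(\varphi)$ that is isometric on each leaf of $\Lambda_\varphi$. A point of $CV_r$ that admits one after rescaling is a \emph{weak train track}. By a \emph{fold line} of $\varphi$ we mean a fold line from $T_-(\varphi)$ to $T_+(\varphi)$. Each is a proper embedding $\RR\to CV_r$, and at least one is $\varphi$-invariant.

\begin{theorem}[\cite{HM11}, Theorems 1.1 and 1.2]\label{thm:HM}
The union $\A_\varphi$ of the fold lines of $\varphi$ is the set of weak train tracks. The inclusion of any fold line into $\A_\varphi$ is a proper homotopy equivalence.
\end{theorem}

Two directions at a vertex of a weak train track lie in the same \emph{gate} if its canonical $\Lambda$-isometry identifies them. (In the one place where we use gates, the $\Lambda$-isometry will be unique.) The vertices of the Pfaff--Tsang complex, called \emph{nodes}, are the weak train tracks with at least three gates at every vertex. About arteries we need only the following.

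\begin{theorem}[\cite{PT25}, Theorem 1.1]\label{thm:PT}
The axis bundle contains a canonical embedded directed graph in which each vertex has a unique outgoing edge. The arteries are finitely many bi-infinite directed lines in this graph, each invariant under a power of $\varphi$, and every forward trajectory enters one of them.
\end{theorem}

\subsection{Principal Automorphisms}\label{sec:principal}
An ageometric fully irreducible $\psi$ is \emph{principal} if its ideal Whitehead graph is a disjoint union of $2r-3$ triangles. Such elements exist for every $r\geq3$ \cite[Example 6.1]{AKP19}. Concretely, a power of $\psi$ has a train track representative $g:G\to G$ with no periodic Nielsen paths and with $2r-3$ \emph{principal vertices}. Each of these has exactly three periodic directions, and the three turns between them are taken. Every other periodic point has exactly two periodic directions. The turn between those two is also taken, as one sees by iterating any taken turn at that point.

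Kapovich and Lustig \cite[Proposition 1.3 and Sections 5--6]{KL14} describe $L(T_-)$ for any nongeometric fully irreducible element. When there are no periodic Nielsen paths, a leaf of $L(T_-)$ is either a leaf of the attracting lamination or the union of two eigenrays issuing from one periodic point. Here an \emph{eigenray} is the ray obtained by iterating a periodic direction. Two eigenrays that meet in a taken turn form a leaf of the attracting lamination, so
\begin{equation}\label{eq:principal}
L(T_-(\psi))=\Lambda_\psi\quad\text{when $\psi$ is principal.}
\end{equation}

\subsection{The Free Factor Graph}\label{sec:FF}
The free factor graph $\FF$ is hyperbolic, and its loxodromic isometries in $\Out(F_r)$ are the fully irreducible elements \cite{BF14}. Each of these is \emph{WPD}: for a loxodromic $\theta$ and a base vertex $o$, this means that for every $R$ there is $n$ such that only finitely many group elements move both $o$ and $\theta^no$ by at most $R$. The proper free factors represented by connected subgraphs of a marked graph $\Gamma$ form a set $\pi(\Gamma)\subset\FF$ of diameter at most $4$ \cite{BF14}.

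The boundary $\partial\FF$ is the quotient of the space of arational trees by equality of dual laminations \cite{BR15,Ham12}. The quotient map is closed and has compact fibers \cite{BR15}. We write $\xi_\pm(\varphi)\in\partial\FF$ for the image of $T_\pm(\varphi)$. With our left action, $\xi_-(\varphi)$ is the attracting fixed point of $\varphi$ and $\xi_+(\varphi)$ is the repelling one. The fiber over $\xi_\pm(\varphi)$ is compact and $\varphi$-invariant and omits $T_\mp(\varphi)$, so by north-south dynamics it is a single point. Since the quotient map is closed, we obtain the following.

\begin{lemma}\label{lem:continuity}
Let $\psi$ and $\varphi_j$ be fully irreducible. If $\xi_+(\varphi_j)\to\xi_+(\psi)$, then $T_+(\varphi_j)\to T_+(\psi)$ in $\overline{CV}_r$. The same holds for $\xi_-$ and $T_-$. \qed
\end{lemma}

\subsection{Generic Isometries}
For an isometry $g$ of a space $X$, let $\tau_X(g)=\lim d(o,g^no)/n$. An action on a hyperbolic graph is \emph{non-elementary} if it has two loxodromic elements with disjoint fixed point sets. In that case the pairs of fixed points of loxodromic elements are dense in the square of the limit set \cite[Section 8.2]{Gro87}.

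\begin{theorem}[Choi]\label{thm:choi}
Let a countable group $H$ act non-elementarily on a hyperbolic graph $X$.
\begin{enumerate}
\item \cite[Theorem A]{Cho22} If the support of $\mu$ generates $H$ as a semigroup, there is $C>0$ such that $\tau_X(w_n)\geq n/C$ with probability at least $1-Ce^{-n/C}$.
\item \cite[Theorem 1.1]{Cho25} Suppose $H$ has a loxodromic WPD element. For every finite generating set and every $M$, the proportion of the ball of radius $n$ on which $\tau_X>M$ tends to $1$.
\end{enumerate}
\end{theorem}

Without the exponential rate, part (1) is due to Maher and Tiozzo \cite{MT18}.

\section{Genericity of a Unique Artery}\label{sec:generic}

We first show that one neck forces a unique artery. We then show that necks persist under perturbation, and finally that they are generic.

\subsection{Necks}

\begin{definition}
A \emph{cusped graph} is a marked trivalent graph $\Gamma$ with one distinguished turn, the \emph{cusp}. We write the cusp as $\{b,c\}$, its vertex as $v$, and the third direction at $v$ as $a$. The other vertices are \emph{ordinary}. Every nondegenerate turn other than the cusp is \emph{legal}, and an immersed path is \emph{legal} if it does not cross the cusp.

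We say $\Gamma$ \emph{carries} a tree $T$ if there is an equivariant map $\tilde\Gamma\to T$ that is injective on each edge and folds no legal turn. Such a \emph{carrying map} embeds every legal path.
\end{definition}

\begin{definition}
Let $\varphi$ be nongeometric and fully irreducible. A cusped graph $\Gamma$ is a \emph{neck graph} for $\varphi$ if it carries $T_+(\varphi)$ and the turns taken by $\Lambda_\varphi$ are exactly the legal ones. We then call $\A_\varphi\cap\Delta(\Gamma)$ a \emph{neck}. Let $\nu(\varphi)$ be the number of $\langle\varphi\rangle$-orbits of necks.
\end{definition}

The length formula in the next proof is the one for folding an illegal turn at a trivalent vertex, as in \cite[Lemma 3.4]{Plu25}. The point here is that there are no other deformations.

\begin{lemma}\label{lem:local}
Let $\Gamma$ be a neck graph for $\varphi$.
\begin{enumerate}
\item The neck $\A_\varphi\cap\Delta(\Gamma)$ is a nonempty open arc, and is open in $\A_\varphi$.
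\item The directions $a,b,c$ belong to three different edges.
\item One end of the neck converges to a node in a codimension one face of $\Delta(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pulling back the metric by a carrying map to $T_+=T_+(\varphi)$ makes that map a $\Lambda$-isometry. Conversely, a $\Lambda$-isometry on a point of $\Delta(\Gamma)$ is a carrying map, because every legal turn is taken. So the neck is the set of projective classes of metrics pulled back by carrying maps.

Let $f,f'$ be two carrying maps, with metrics $\ell,\ell'$. They are equivariant, so they are a bounded distance apart. Hence they send each leaf onto the same line of $T_+$, with the same orientation. At an ordinary vertex $x$ of $\tilde\Gamma$, choose three leaves crossing the three turns. The intersection of their images is the single point $f(x)$, and it is also the single point $f'(x)$. Thus $f=f'$ on ordinary vertices.

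Let $\tilde v$ be a lift of $v$, and let $I\subset T_+$ be the intersection of the images of all leaves through $\tilde v$. Each of these leaves contains the edge $\tilde a$ at $\tilde v$. So $I$ is a closed interval containing $f(\tilde a)$, and we orient it by traveling along $\tilde a$ towards $\tilde v$. The point $f'(\tilde v)$ lies in $I$, at some signed distance $t$ from $f(\tilde v)$. Measuring along a leaf through an edge $e$ gives
\begin{equation}\label{eq:lengths}
\ell'(e)=\ell(e)+t\,\delta(e),
\end{equation}
where the direction $a$ contributes $+1$ to the value of $\delta$ on its edge, and each of $b,c$ contributes $-1$.

Conversely, call $t$ \emph{admissible} if it corresponds to a point of $I$ and the numbers in \eqref{eq:lengths} are all positive. For such $t$, moving the image of $\tilde v$ equivariantly to that point preserves the order of the vertices along every leaf, so it gives a carrying map. The admissible values form an interval containing $0$.

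The map $f$ must fold the cusp. Otherwise it would embed $\tilde\Gamma$ onto the minimal tree $T_+$, which is not simplicial. Hence $f(\tilde v)$ is interior to $I$, and all small $t$ are admissible. As $f$ was an arbitrary carrying map, the interval of admissible values is open. Now $\delta$ is nonzero and vanishes on the edges not incident to $v$, so \eqref{eq:lengths} embeds this interval in $\Delta(\Gamma)$. Since $\Delta(\Gamma)$ is open in $CV_r$, this proves (1).

Suppose $a$ and $b$ are the ends of one edge. A leaf entering $v$ through $c$ would then run around this loop forever, contradicting minimality. The same applies to $a$ and $c$. Suppose $b$ and $c$ are the ends of one edge. This loop is then the only edge with $\delta<0$. The supremum of the admissible values is not admissible and $I$ is closed, so the length of the loop tends to $0$ there. The loop is therefore elliptic in $T_+$, contradicting freeness. This proves (2).

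By (2), all $t\in(-\ell(a),0]$ are admissible. At $t=-\ell(a)$ we obtain a $\Lambda$-isometry on the graph given by collapsing the edge of $a$. Every vertex of this graph is the image of an ordinary vertex, and it still has three directions with distinct images in $T_+$. This $\Lambda$-isometry is unique: it is determined at a trivalent vertex by the argument above, and hence along every leaf. So the limit is a node, proving (3).
\end{proof}

The topology of the axis bundle turns this local statement into a global one.

\begin{lemma}\label{lem:global}
A neck is contained in every fold line of $\varphi$. It is also contained in every nonempty connected subset of $\A_\varphi$ that is invariant under a nonzero power of $\varphi$.
\end{lemma}

\begin{proof}
It suffices to treat an open subarc $J$ whose closure in the neck is compact. Identify $J$ with $(0,1)$, and extend to a continuous map $\A_\varphi\to\RR/\ZZ$ by sending the complement of $J$ to $0$. By Theorem~\ref{thm:HM} the space $\A_\varphi$ is contractible, so this map lifts to $q:\A_\varphi\to\RR$ with $q(J)=(0,1)$. The image of $q$ is connected and $q$ is integer valued off $J$. Hence
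\[
\A_\varphi=B_0\sqcup J\sqcup B_1,\qquad B_i=q\inv(i).
\]
Any connected set that meets both $B_0$ and $B_1$ contains $J$.

Some fold line meets the neck. Its intersection with the neck is closed in the neck, and is also open there by Lemma~\ref{lem:local}(1). So this fold line contains $J$ as a subinterval, and the two complementary rays lie in $B_0$ and $B_1$. Thus neither $B_i$ is compact.

Now let $\gamma:\RR\to\A_\varphi$ be any fold line, with proper homotopy inverse $\rho$. For $x$ outside a compact set, the track of a proper homotopy from $x$ to $\gamma\rho(x)$ misses $\bar J$, so $q(\gamma\rho(x))=q(x)$. Therefore $q\gamma(s)$ takes both values $0$ and $1$ for arbitrarily large $|s|$. It is constant near each end of $\RR$. So $\gamma$ has one end in each $B_i$, and it contains $J$.

Finally, let $Y$ be connected and $\varphi^k$-invariant. Join a point of $Y$ to a $\varphi$-invariant fold line by a path in $\A_\varphi$. The action on $CV_r$ is properly discontinuous, so the $\varphi^{kj}$-translate of this path misses $\bar J$ when $|j|$ is large. Letting $j\to\pm\infty$ shows that $Y$ meets both $B_0$ and $B_1$.
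\end{proof}

\begin{corollary}\label{cor:artery}
If $\A_\varphi$ has a neck, then it has a unique artery, and this artery contains every neck.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:global} every artery contains every neck. Any two arteries therefore share a vertex of the graph in Theorem~\ref{thm:PT}, and so they share the forward ray from that vertex. Some power of $\varphi$ acts on both by translation, and the translates of this ray exhaust both.
\end{proof}

\subsection{Stability of Necks}

\begin{lemma}\label{lem:exists}
Every principal $\psi$ has a neck graph.
\end{lemma}

\begin{proof}
Let $G$ be the graph from Section~\ref{sec:principal}, with its $\Lambda$-isometry $f$, and forget the vertices of valence two. As $T_+(\psi)$ is not simplicial, $f$ folds some turn $\{b,c\}$, and this turn is not taken. The sum of $\operatorname{val}(x)-2$ over all vertices is $2r-2$, and there are $2r-3$ principal vertices. This leaves two cases.

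In the first case $G$ is trivalent with one non-principal vertex, and $\{b,c\}$ lies at that vertex. Leaves cross every edge, so the other two turns there are taken. Thus $G$ is a neck graph.

In the second case every vertex is principal and exactly one has valence four. The turn $\{b,c\}$ lies at that vertex and involves its non-periodic direction. Fold short initial segments of $b$ and $c$. The map $f$ factors through the resulting trivalent graph. In that graph all three turns are taken at each old vertex, and at the new vertex exactly the two turns other than $\{b,c\}$ are taken.
\end{proof}

The definition of a neck graph has one condition on the tree and one on the lamination. We perturb them separately.

\begin{lemma}\label{lem:carry}
The set of trees carried by a cusped graph $\Gamma$ is open in $\overline{CV}_r$.
\end{lemma}

\begin{proof}
Let $f:\tilde\Gamma\to T$ be a carrying map, and let $10\eps$ be the least length of the image of an edge. For $T'$ close to $T$ and suitably scaled, there is an equivariant map $f_0$ from the vertices of $\tilde\Gamma$ to $T'$ with
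\[
|d(f_0x,f_0y)-d(fx,fy)|\leq\eps
\]
whenever $x,y$ are at most two edges apart.

If neighbors $y,z$ of $x$ span a legal turn, then $fx\in[fy,fz]$, so $f_0x$ is within $3\eps/2$ of $[f_0y,f_0z]$. The segments obtained from the legal turns at $x$ have a common point, namely the median of the images of the three neighbors. Let $f'x$ be the point of their intersection nearest to $f_0x$. In a tree, the distance to a nonempty intersection of segments is the largest of the distances to the segments. So $d(f'x,f_0x)\leq3\eps/2$.

For a legal turn as above, $f_0y$ and $f_0z$ lie in different components of $T'\setminus\{f'x\}$, at distance more than $7\eps$ from $f'x$. Hence $f'y$ and $f'z$ lie in those same components. Extending $f'$ linearly over the edges gives a carrying map.
\end{proof}

The next lemma is a case of the upper semicontinuity of dual laminations, compare \cite{CHL08}. We include a proof.

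\begin{lemma}\label{lem:usc}
Let $\psi$ be fully irreducible and suppose $T_j\to T=T_-(\psi)$ in $\overline{CV}_r$. If leaves $l_j\in L(T_j)$ converge to a line $l$, then $l\in L(T)$.
\end{lemma}

\begin{proof}
Scale the $T_j$ so that their length functions converge, and fix $\eps>0$. Translating a train track for $\psi\inv$ by a power of $\psi$ gives a marked metric graph $G$ of volume at most $\eps$ with an equivariant $1$-Lipschitz map $\tilde G\to T$. For large $j$ there is then an equivariant $2$-Lipschitz map $f_j:\tilde G\to T_j$. By bounded cancellation \cite[Lemma 3.1]{BFH97}, the image of any segment $[x,y]$ lies within $2\eps$ of $[f_jx,f_jy]$.

Let $\beta$ be a finite edge path in $l\subset\tilde G$. For large $j$ it lies in $l_j$. Hence it lies in a fundamental domain $[x,ux]$ of the axis of some $u$ with $\|u\|_{T_j}\leq\eps$. Apply bounded cancellation to $[u\inv x,ux]$. Since $T_j$ is very small, this shows that $f_jx$ is within $2\eps$ of the axis or fixed set of $u$. Thus $d(f_jx,uf_jx)\leq5\eps$, and $f_j(\beta)$ has diameter at most $9\eps$.

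The projection of $\beta$ to $G$ can be closed up to an immersed loop by adding a path that crosses each oriented edge at most once. This gives an element $w$, independent of $j$, whose axis contains $\beta$ and which satisfies $\|w\|_{T_j}\leq9\eps+4\eps$ for large $j$. So $\|w\|_T\leq13\eps$. Since $\beta$ and $\eps$ were arbitrary, $l\in L(T)$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\psi$ be principal, with neck graph $\Gamma$. There are disjoint open neighborhoods $U_\pm\subset\partial\FF$ of $\xi_\pm(\psi)$ such that the following hold for every fully irreducible $\varphi$.
\begin{enumerate}
\item If $\xi_+(\varphi)\in U_+$, then $\Gamma$ carries $T_+(\varphi)$.
\item If $\xi_-(\varphi)\in U_-$ and $\Gamma$ carries $T_+(\varphi)$, then $\varphi$ is nongeometric and $\Gamma$ is a neck graph for $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:continuity} and~\ref{lem:carry}. For (2), we claim that if $\xi_-(\varphi)$ is close enough to $\xi_-(\psi)$, then every leaf of $L(T_-(\varphi))$ is legal in $\Gamma$ and $\Lambda_\varphi$ takes every legal turn.

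Suppose $\xi_-(\varphi_j)\to\xi_-(\psi)$. By Lemma~\ref{lem:continuity}, Lemma~\ref{lem:usc} and \eqref{eq:principal}, any limit of leaves $l_j\in L(T_-(\varphi_j))$ is a leaf of $\Lambda_\psi$. If each $l_j$ crosses the cusp, we translate them to cross a fixed lift of it and pass to a convergent subsequence. This gives a leaf of $\Lambda_\psi$ crossing the cusp, which is impossible. If each $\Lambda_{\varphi_j}$ omits a fixed legal turn, the same procedure gives a leaf of $\Lambda_\psi$ that omits it, contradicting minimality. This proves the claim.

It remains to see that $\varphi$ is nongeometric. Otherwise some $w\neq1$ is elliptic in both $T_\pm(\varphi)$. Its axis belongs to $L(T_-(\varphi))$, so it is legal. A carrying map then embeds this axis equivariantly in $T_+(\varphi)$, so $w$ is not elliptic there, a contradiction.
\end{proof}

\subsection{A Hyperbolic Graph That Detects Necks}

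\begin{definition}
A subgroup $H\leq\Out(F_r)$ is \emph{rich} if it acts non-elementarily on $\FF$ and its limit set contains both fixed points of some principal element.
\end{definition}

\begin{example}\label{ex:rich}
A non-elementary subgroup that contains a principal element is rich. This includes all subgroups of finite index. An infinite normal subgroup is also rich. Indeed, it has unbounded orbits by the WPD property, so its limit set is nonempty, closed and $\Out(F_r)$-invariant. That set therefore contains the fixed points of all fully irreducible elements. The subgroup is non-elementary, since otherwise it would have a unique fixed point in $\partial\FF$, which all of $\Out(F_r)$ would fix.
\end{example}

\begin{theorem}\label{thm:action}
Let $H$ be rich. There are a constant $\eta>0$ and a non-elementary action of $H$ on a hyperbolic graph $X$, with a loxodromic WPD element, having the following property. Every $\varphi\in H$ with $\tau_X(\varphi)>0$ is nongeometric and fully irreducible, and
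\[
\nu(\varphi)\geq\eta\,\tau_X(\varphi).
\]
In particular, $\A_\varphi$ and $\A_{\varphi\inv}$ each have a unique artery.
\end{theorem}

\begin{proof}
Take a principal $\psi$ whose fixed points lie in the limit set of $H$, and let $\Gamma,U_\pm$ be as in Proposition~\ref{prop:stable}.

We first remove the dependence on orientation. Choose a loxodromic element of $H$ with both fixed points in $U_-$. A high power $h$ of it satisfies $h^{\pm1}\xi_+(\psi)\in U_-$. So the open sets
\[
V_-=U_-\cap hU_+,\qquad V_+=U_+\cap hU_-
\]
both meet the limit set of $H$, and there is a loxodromic $\theta\in H$ with one fixed point in each. Proposition~\ref{prop:stable} and equivariance give the following for any $g\in H$.
\begin{itemize}
\item[$(*)$] If a fully irreducible $\varphi$ has one fixed point in $gV_-$ and the other in $gV_+$, in either order, then $\varphi$ is nongeometric and $g\Gamma$ or $gh\Gamma$ is a neck graph for $\varphi$.
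\end{itemize}

Next we fix constants. Let $A=\{\theta^io\}_{i\in\ZZ}$, and let $p:\FF\to A$ be a nearest point projection. Since $A$ is a quasigeodesic, there is $\kappa$ such that any geodesic $[x,y]$ with $d(px,py)>\kappa$ has a subsegment of length $d(px,py)-\kappa$ in the $\kappa$-neighborhood of $A$. There is also $Q$, depending only on $\FF$, such that the fixed points of any loxodromic $\varphi$ are joined by a $Q$-quasigeodesic $L_\varphi$, and every geodesic $[o,\varphi^no]$ lies in the $Q$-neighborhood of $L_\varphi$ outside end segments of length bounded independently of $n$.

Choose an integer $K\geq2$ with the following property.
\begin{itemize}
\item[$(**)$] Suppose a geodesic segment of length $K$ lies within $\kappa$ of $A$ and within $Q$ of a $Q$-quasigeodesic line. If $\theta^io$ is within $\kappa$ of its midpoint, then the line has one end in each of $\theta^iV_-$ and $\theta^iV_+$.
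\end{itemize}
Every large $K$ works. After translating so that $i=0$, the two ends of the line have Gromov product at least $K/2-O(1)$ at $o$ with the two respective fixed points of $\theta$.

Call a geodesic edge path of length $K$ a \emph{match} if it lies in the $\kappa$-neighborhood of $gA$ for some $g\in H$. Form $X$ from $\FF$ by adding an edge between any two vertices that are joined by a geodesic containing no match. The group $H$ acts on $X$. If $x,y$ are adjacent in $X$, then the vertices of some geodesic $[x,y]\subset\FF$ are pairwise adjacent in $X$. By thinness of bigons, every geodesic of $\FF$ from $x$ to $y$ has uniformly bounded diameter in $X$. A graph obtained from a hyperbolic graph by adding edges with this property is hyperbolic, by a theorem of Kapovich and Rafi \cite[Corollary 2.4]{KR14}.

If $x,y$ are adjacent in $X$, then $d(px,py)\leq K+\kappa+2$. So $p$ is Lipschitz from the vertices of $X$ to $\FF$, and $\theta$ is loxodromic on $X$. To check WPD, recall that $\theta$ lies in a maximal virtually cyclic subgroup $E$, and that the sets $p(gA)$ with $g\notin E$ have uniformly bounded diameter in $\FF$. These are standard consequences of WPD on $\FF$, see \cite[Proposition 6]{BFu02} and \cite[Section 6.1]{DGO17}. Suppose $g$ moves both $o$ and $\theta^no$ by at most $R$ in $X$. Then $p(go)$ and $p(g\theta^no)$ are within $O(R)$ of $o$ and $\theta^no$, respectively. For large $n$ this forces $g\in E$. Only finitely many elements of $E\cap H$ move $o$ by at most $R$ in $X$, so $\theta$ is WPD on $X$. Since $H$ is not virtually cyclic, the action is non-elementary \cite{BFu02}.

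Now suppose $\tau_X(\varphi)>0$. Distances in $\FF$ are at least those in $X$, so $\varphi$ is fully irreducible. In a geodesic $[o,\varphi^no]\subset\FF$, choose a maximal collection of matches with disjoint interiors, and let $m_n$ be their number. The endpoints of a match are at distance at most $2$ in $X$, and those of a complementary segment are at distance at most $1$. Hence
\[
n\,\tau_X(\varphi)\leq d_X(o,\varphi^no)\leq3m_n+1.
\]
All but a bounded number of these matches lie within $Q$ of $L_\varphi$. By $(**)$ and $(*)$, the element $\varphi$ is nongeometric and each such match gives a neck graph for $\varphi$. The projection of this neck graph to $\FF$ is within a distance $\kappa'$ of the midpoint of the match, where $\kappa'$ does not depend on $\varphi$.

It follows that one neck arises from at most $D$ of the matches, with $D$ independent of $\varphi$. A given $\langle\varphi\rangle$-orbit of necks has at most $n+O(1)$ members projecting within $\kappa'$ of $[o,\varphi^no]$. We may assume $\nu(\varphi)$ is finite, and then $m_n\leq D\,\nu(\varphi)\,n+O(1)$. Letting $n\to\infty$ proves the inequality with $\eta=1/(3D)$. The last assertion follows from Corollary~\ref{cor:artery}, since $\tau_X(\varphi\inv)=\tau_X(\varphi)$.
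\end{proof}

\begin{corollary}\label{cor:generic}
Let $H$ be rich. For $M>0$, let $H_M$ be the set of nongeometric fully irreducible $\varphi\in H$ such that $\A_\varphi$ and $\A_{\varphi\inv}$ each have a unique artery and at least $M$ orbits of necks.
\begin{enumerate}
\item If the support of $\mu$ generates $H$ as a semigroup, there is $C>0$ such that $w_n\in H_{n/C}$ with probability at least $1-Ce^{-n/C}$.
\item For any finite generating set of $H$ and any $M$, the proportion of the ball of radius $n$ lying in $H_M$ tends to $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:choi} to the action in Theorem~\ref{thm:action}.
\end{proof}

Theorem~\ref{thm:main} is part (1) for the subgroups in Example~\ref{ex:rich}.

\section{An Exponential Example}\label{sec:example}

We now construct short elements of $\Out(F_r)$ with very many necks. The necks come from sliding one end of an edge along a path of exponential length. Fix a finite generating set of $\Out(F_r)$.

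\begin{theorem}\label{thm:example}
There are a constant $C$ and nongeometric fully irreducible elements $\varphi_j$, $j\geq1$, of word length at most $Cj$ such that $\A_{\varphi_j}$ has a unique artery, and this artery contains at least $2^j$ distinct $\langle\varphi_j\rangle$-orbits of nodes.
\end{theorem}

Let $\psi,\Gamma,U_\pm$ be as in Proposition~\ref{prop:stable}. By Lemma~\ref{lem:local}(2), we may regard $a,b,c$ as three different edges oriented away from $v$. If one of $b,c$ is nonseparating, we choose the names so that $c$ is nonseparating. Let $\Gamma'$ be the component containing $v$ of the complement of the interior of $c$. It has no vertices of valence one.

The rank of $\Gamma'$ is at least two. If $c$ is nonseparating, it is $r-1$. Otherwise $a,b,c$ all separate, and $\Gamma'$ contains a loop beyond each of $a$ and $b$. We take the proper free factor $\pi_1(\Gamma')$ as the base vertex $o\in\FF$.

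For a loop $w$ in $\Gamma'$ based at $v$, let $\sigma_w:\Gamma\to\Gamma$ send $c$ to $wc$ and fix every other edge. This is a homotopy equivalence, and its class in $\Out(F_r)$, also written $\sigma_w$, fixes $o$. Call $w$ a \emph{slide} if it is immersed, begins with $b$, and ends with $\bar a$.

\begin{lemma}\label{lem:slides}
There are slides $u_j$ with at least $6\cdot2^j$ edges such that $\sigma_{u_j}$ has word length $O(j)$.
\end{lemma}

\begin{proof}
Since $\Gamma'$ has rank at least two, it has a homotopy equivalence $\vartheta$ fixing all vertices and a loop $u$ at $v$ such that $\vartheta^j(u)$ tightens to a path with at least $6\cdot2^j$ edges. Extend $\vartheta$ by the identity to $\Gamma$. In $\Out(F_r)$ we have
\[
\sigma_{\vartheta^j(u)}=\vartheta^j\sigma_u\vartheta^{-j}\qquad\text{and}\qquad\sigma_{ww'}=\sigma_{w'}\sigma_w.
\]
Any oriented edge of $\Gamma'$ can be joined to any other by an immersed path. So the tightened loop $\vartheta^j(u)$ can be extended to a slide $u_j$ by adding a loop of bounded length at each end. The two identities give the bound on word length.
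\end{proof}

\begin{lemma}\label{lem:closing}
There are $g_1,g_2\in\Out(F_r)$ with the following property. For every $\sigma$ fixing $o$, one of the elements $\varphi=g_i\sigma$ satisfies
\[
\tau_\FF(\varphi)>4,\qquad\xi_-(\varphi)\in U_-,\qquad\xi_+(\varphi)\in\sigma\inv U_+.
\]
\end{lemma}

\begin{proof}
Put $\psi_1=\psi$, and choose a fully irreducible $\psi_2$ with $\xi_\pm(\psi_2)\in U_\pm$ and $\xi_-(\psi_2)\neq\xi_-(\psi)$. Let $g_i=\psi_i^N\psi^N$ and $\varphi=g_i\sigma$. Consider the broken geodesic formed by the $\langle\varphi\rangle$-translates of
\[
[o,\psi_i^No]\cup[\psi_i^No,\varphi o].
\]
The lengths of its segments do not depend on $\sigma$ and tend to infinity with $N$. The Gromov products at its corners are
\[
(\psi_i^{-N}o\mid\psi^No)_o\qquad\text{and}\qquad(\sigma\inv\psi^{-N}o\mid\psi_i^No)_o.
\]
The first is bounded independently of $N$, since $\xi_+(\psi_i)\neq\xi_-(\psi)$. So is $(\psi_1^No\mid\psi_2^No)_o$. By hyperbolicity, the second product is therefore at most a constant independent of $N$ and $\sigma$ for at least one value of $i$.

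For that value of $i$ and for large $N$, the broken geodesic is a uniform quasigeodesic. The three quantities
\[
\tau_\FF(\varphi),\qquad(\xi_-(\varphi)\mid\psi_i^No)_o,\qquad(\sigma\xi_+(\varphi)\mid\psi^{-N}o)_o
\]
then tend to infinity with $N$, uniformly in $\sigma$. One sufficiently large $N$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $w=u_j$ have $m$ edges, and let $\varphi=\varphi_j$ be the element given by Lemma~\ref{lem:closing} for $\sigma=\sigma_w$. It is fully irreducible, and its word length is $O(j)$ by Lemma~\ref{lem:slides}.

For $1\leq i\leq m$, write $w=w_iw_i'$, dividing $w$ at the midpoint $x_i$ of its $i$th edge. Let $\Gamma_i$ be the trivalent graph obtained from $\Gamma$ by moving the initial point of $c$ from $v$ to $x_i$. Give it the cusp formed by $c$ and the initial direction of $w_i'$. Then $\sigma_w$ factors as
\[
\Gamma\xrightarrow{\ s_i\ }\Gamma_i\xrightarrow{\ s_i'\ }\sigma_w\inv\Gamma,\qquad s_i(c)=w_ic,\quad s_i'(c)=w_i'c,
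\]
where both maps are the identity off $c$. We mark $\Gamma_i$ using $s_i$, so that both maps preserve markings. Because $w$ is a slide, both maps send edges to legal paths and legal paths to legal paths.

By Proposition~\ref{prop:stable}(1), the graph $\sigma_w\inv\Gamma$ carries $T_+(\varphi)$. Composing with the maps above shows that $\Gamma_i$ and $\Gamma$ carry it too. By Proposition~\ref{prop:stable}(2), $\varphi$ is nongeometric and $\Gamma$ is a neck graph for $\varphi$.

The leaves of $\Lambda_\varphi$ in $\Gamma_i$ are the images under $s_i$ of its leaves in $\Gamma$, so they are legal. They take all turns at the ordinary vertices, which $s_i$ leaves unchanged. They also take both legal turns at $x_i$: one comes from a leaf crossing the edge of $\Gamma$ containing $x_i$, and the other from a leaf crossing $c$. So each $\Gamma_i$ is a neck graph for $\varphi$.

We now count orbits. Each $\pi(\Gamma_i)$ contains $o$. If $\varphi^k\Delta(\Gamma_i)=\Delta(\Gamma_{i'})$, then $d(o,\varphi^ko)\leq4$, and so $k=0$. To distinguish the simplices themselves, fix a legal loop $\alpha$ in $\Gamma$ that crosses $c$. One exists because a leaf crosses $c$ twice in the same direction. The loop $s_i(\alpha)$ is immersed. The number of its passages through ordinary vertices depends only on $\Delta(\Gamma_i)$, since $\Lambda_\varphi$ determines the cusp. This number is nondecreasing in $i$, and increases each time $w$ passes an ordinary vertex. No edge is a loop at $v$, so at most two indices give the same simplex. Therefore $\nu(\varphi)\geq m/2$.

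By Corollary~\ref{cor:artery} there is a unique artery, and it contains the closure of every neck. Lemma~\ref{lem:local}(3) assigns to each neck a node in its closure, equivariantly. This assignment is at most three-to-one, since a vertex of valence four has three trivalent resolutions. Hence the artery contains at least $m/6\geq2^j$ orbits of nodes.
\end{proof}

\end{document}
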